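\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uL}{\underline{L}^2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}_0}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
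\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Boundary layers of all orders and large-scale analyticity\\ for Stokes systems over non-periodic rough boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the Stokes system over a rough wall of bounded thickness, without periodicity or any other structure. In every bumpy John domain we construct boundary layers of all orders and prove a Liouville theorem. We also prove a large-scale analyticity estimate: a solution in a cube of size $R$ is approximated in the concentric cube of size $r\ge1$ by an entire solution of degree $m$, with relative error $(C(r+m)/R)^m$ and $C$ independent of $m$. Earlier results of order $m\ge2$ required a periodic wall and did not control the dependence on $m$. In dimensions $d\ge3$ we show that the minimal scale $r\approx m$ is optimal.

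\section{Introduction}

\subsection{Motivations}
A Stokes flow is real analytic up to a flat no-slip wall. If the flow is defined in a half-cube of size $R$, its Taylor polynomial of degree $m$ is again a Stokes flow. It approximates the velocity gradient at scale $r$ with relative error $(Cr/R)^m$. We ask how much of this survives when the wall is rough.

Let $d\ge2$, write the points of $\R^d$ as $(x,y)\in\R^{d-1}\times\R$, and let $\Omega$ be an open set with
\begin{equation}\label{thick}
\R^d_+:=\{y>0\}\subset\Omega\subset\{y>-1\}.
\end{equation}
Put $Q_R=(-R,R)^d$ and $B_{R,+}=Q_R\cap\Omega$. We consider
\begin{equation}\tag{S}\label{S}
-\Delta u+\nabla p=0,\quad \nabla\cdot u=0\quad\text{in }B_{R,+},\qquad u=0\quad\text{on }Q_R\cap\partial\Omega .
\end{equation}
Regularity can only be expected above the scale of the roughness. Polynomials must also be corrected by boundary layers, so that they vanish on $\partial\Omega$.

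Large-scale Lipschitz estimates over rough boundaries were obtained for elliptic equations by Kenig and Prange \cite{KP} and Zhuge \cite{Z}, and for fluids by Higaki and Prange \cite{HP}. Higaki, Prange and Zhuge \cite{HPZ} proved Lipschitz and $C^{1,\gamma}$ estimates in bumpy John domains, and a $C^{2,\gamma}$ estimate when the domain is also periodic. The work closest to this paper is that of Higaki and Zhuge \cite{HZ}. For \emph{periodic} bumpy John domains, they constructed boundary layers of every order $m$ as polynomials with periodic coefficients. They deduced an approximation with error $C_m(r/R)^m$, where the growth of $C_m$ is not specified.

For oscillating coefficients in the absence of a boundary, estimates of any fixed order are known without periodicity \cite{AKM,FO}. The sharp dependence on the order, namely a constant $C^m$ on scales $r\ge Cm$, was found by Armstrong, Kuusi and Smart \cite{AKS} for periodic coefficients. They called it large-scale analyticity. Their proof uses periodic correctors and finite differences along the lattice of periods.

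In this paper we remove periodicity from the regularity theory of \cite{HZ}, and we obtain the sharp dependence on the order in this generality.

\subsection{Assumptions and statements of results}
We first recall the domains used in \cite{HPZ,HZ}.

\begin{definition}\label{def.john}
A bounded open set $D$ is a \emph{John domain} with centre $X_0$ and constant $L$ if every $X\in D$ is joined to $X_0$ by an $L$-Lipschitz curve $\gamma:[0,|X-X_0|]\to D$, starting at $X$, with ${\rm dist}(\gamma(t),\partial D)\ge t/L$. An open set $\Omega$ satisfying \eqref{thick} is a \emph{bumpy John domain} with constant $L$ if, for all $X\in\partial\R^d_+$ and $\rho\ge1$, there is a John domain $\Omega_\rho(X)$ with centre $X+\rho\mathbf e_d$ and constant $L$ such that
$\Omega\cap(X+Q_\rho)\subset\Omega_\rho(X)\subset\Omega\cap(X+Q_{2\rho})$.
\end{definition}

Our proofs use only the following pressure inequality at unit scale.

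\begin{definition}\label{def.adm}
An open set $\Omega$ satisfying \eqref{thick} is \emph{admissible} with constant $L$ if, for all $X\in\partial\R^d_+$ and $q\in L^2(\Omega\cap(X+Q_2))$,
\begin{equation}\label{H}
\inf_{c\in\R}\|q-c\|_{L^2(\Omega\cap(X+Q_1))}\le L\|\nabla q\|_{H^{-1}(\Omega\cap(X+Q_2))}.
\end{equation}
\end{definition}

On a bounded John domain, the divergence maps $(H^1_0)^d$ onto the $L^2$ functions of mean zero. It has a right inverse whose norm is controlled by $d$ and the John constant \cite{ADM}. Applying this to $\Omega_1(X)$ shows that \emph{every bumpy John domain is admissible}, with a constant depending only on $d$ and its John constant.

Below, $C$ depends only on $d$ and $L$, and never on $m$. The norm $\uL(E)$ is the $L^2$ norm for the normalized measure on $E$. The first result provides the boundary layers.

\begin{theorem}\label{thm.bl}
Let $\Omega$ be admissible. There is a linear map $P\mapsto\mathscr S[P]=(v,q)$, defined on all $\R^d$-valued polynomials with $P(x,0)=0$, such that $(v,q)$ is a weak solution of
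\[
-\Delta v+\nabla q=0,\quad\nabla\cdot v=0\quad\text{in }\Omega,\qquad v+P=0\quad\text{on }\partial\Omega .
\]
If $P$ is homogeneous of degree $m$, then for all $r\ge1$,
\begin{equation}\label{est.bl}
\frac{\|v\|_{\uL(B_{r,+})}}{r+m}+\|\nabla v\|_{\uL(B_{r,+})}+\|q\|_{\uL(B_{r,+})}\le C^m(r+m)^{m-3/2}\sup_{Q_1}|P| .
\end{equation}
\end{theorem}

For $m\ge1$, let $\cS_m(\Omega)$ be the space of weak solutions $(w,\pi)$ of \eqref{S} with $R=\infty$ such that $\|\nabla w\|_{\uL(B_{r,+})}=o(r^m)$ as $r\to\infty$. The space $\cS_m(\R^d_+)$ consists of the \emph{Stokes polynomials} $(P,Q)$ of degree at most $m$, that is, the polynomial no-slip solutions with $\deg P\le m$ and $\deg Q\le m-1$. The following Liouville theorem shows that $\cS_m(\Omega)$ is the space of heterogeneous Stokes polynomials, as in the periodic case \cite{HZ}.

\begin{theorem}\label{thm.liouville}
Let $\Omega$ be admissible and $m\ge1$. Then $(P,Q)\mapsto(P,Q)+\mathscr S[P]$ is a bijection from $\cS_m(\R^d_+)$ onto $\cS_m(\Omega)$. In particular, $\dim\cS_m(\Omega)=d\binom{m+d-2}{d-1}$.
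\end{theorem}

Our main result is the following.

\begin{theorem}[Large-scale analyticity]\label{thm.main}
Let $\Omega$ be admissible with constant $L$. There is $C=C(d,L)$ with the following property. For every $m\ge1$, $R\ge2$ and every weak solution $(u,p)$ of \eqref{S}, there is $(w,\pi)\in\cS_m(\Omega)$ such that, for all $r\in[1,R/2]$,
\begin{equation}\label{est.main}
\|\nabla u-\nabla w\|_{\uL(B_{r,+})}+\|p-\pi\|_{\uL(B_{r,+})}\le\Big(\frac{C(r+m)}{R}\Big)^m\|\nabla u\|_{\uL(B_{R,+})}.
\end{equation}
\end{theorem}

Thus the estimate of \cite{HZ} holds in every bumpy John domain, with $C_m\le(Cm)^m$. On scales $r\ge m$ the error is $(Cr/R)^m$, as for a flat wall. Taking $m\approx cR$ with $c$ small gives an error $e^{-cR}$ in $B_{cR,+}$.

It is natural to ask whether the error is $(Cr/R)^m$ on the whole range $r\ge1$. It is not.

\begin{theorem}\label{thm.sharp}
Let $d\ge3$ and $\kappa\in(0,1)$. There are $L$, $c>0$ and $m_0$ with the following property. For every $m\ge m_0$ and $R=(m+2)/(20\pi)$, there are a bumpy John domain $\Omega$ with constant $L$ and a weak solution $(u,p)$ of \eqref{S}, with $u\not\equiv0$, such that
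\[
\|\nabla u-\nabla w\|_{\uL(B_{r,+})}+\|p-\pi\|_{\uL(B_{r,+})}\ge c\Big(\frac rR\Big)^{\kappa m}\|\nabla u\|_{\uL(B_{R,+})}
\]
for all $(w,\pi)\in\cS_m(\Omega)$ and all $r\in[1,R/2]$.
\end{theorem}

Hence, for $d\ge3$, the quantity $r+m$ in \eqref{est.main} cannot be replaced by $r+o(m)$. Taking $r=1$ shows that the best constant $C_m$ for bumpy John domains with constant $L$ lies between $(cm)^{(1-\kappa)m}$ and $(Cm)^m$.

\begin{remark}
Some condition such as \eqref{H} is necessary. If $\Omega=\R^d_+\cup\{-1<y<-1/2\}$, the Poiseuille flows in the slab belong to $\cS_1(\Omega)$, and Theorem \ref{thm.liouville} fails.
\end{remark}

\begin{remark}
We do not know whether the minimal scale is optimal for $d=2$. The growth exponent of $(\nabla v,q)$ in \eqref{est.bl} is the one found in \cite{HZ}. For $v$ itself, periodicity gives the better exponent $m-1$. The effective polynomials and wall laws of \cite{HZ} rely on periodicity and are not considered here.
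\end{remark}

\subsection{Key ideas of the proof of Theorem \ref{thm.main}}
We solve the Stokes system in $\Omega$ in a space with a horizontal weight $\omega$ of size about $(b+|x|)^{m-1+d/2}$, where $b\approx m$. The weight varies slowly, so the problem is well posed in a rough channel of large fixed height $T$. We cut off the channel solution and remove the error by solving in the flat half-space. This produces a new force on $\{y=0\}$, smaller than the original one by a factor $CT^{-1/2}$, and we iterate. The decomposition into a rough channel and a flat half-space goes back to G\'erard-Varet and Masmoudi \cite{GM}.

The difficulty is that this factor must be independent of $m$. Flat solutions are determined only modulo polynomials. By duality, we therefore need weighted bounds, uniform in $m$, for $e^{-y|D|}$ and $\nabla'|D|^{-1}\nabla'\cdot$ on functions with vanishing moments. We prove them with the Mellin transform. The first is a weighted positivity property of $|D|$, of the type studied by Eilertsen \cite{E} following Maz'ya. For the second, the symbol of $|D|$ degenerates, and we compensate by using the zeros of the Mellin transform that come from the vanishing moments. This requires a weight that is a suitable sum of powers, much as Carleman weights are convexified in \cite{KT}.

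Once the weighted problem is solved, the three positive theorems follow by cut-off arguments. The boundary layers come last, from a dyadic construction in the spirit of \cite{FO}.

\subsection{Notations and definitions}
We write $n=d-1$ and use $\nabla'$, $\Delta'$ for derivatives in $x$. Powers of $m$ are absorbed in $C^m$ without comment. Functions on $\Omega$ are extended by zero.

\smallskip\noindent\underline{\it Weak solutions.} A weak solution of \eqref{S} is a distributional solution in $H^1(B_{R,+})^d\times L^2(B_{R,+})$ with $\zeta u\in H^1_0(\Omega)^d$ for all $\zeta\in C_0^\infty(Q_R)$. For $R=\infty$, integrability is required only on bounded sets. The boundary condition in Theorem \ref{thm.bl} is understood in the same way.

\smallskip\noindent\underline{\it Pairs.} A \emph{pair} is $\bu=(u,p)$ with $\zeta u\in H_0^1(\Omega)^d$ and $\zeta p\in L^2(\Omega)$ for all $\zeta\in C_0^\infty(\R^d)$. We set
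\[
|\bu|=(|\nabla u|^2+p^2)^{1/2},\qquad \|\bu\|_{L^2(E)}=\big\||\bu|\big\|_{L^2(E)},\qquad[\bu]_r=r^{-d/2}\|\bu\|_{L^2(Q_r)} .
\]
A pair is \emph{tempered} if $[\bu]_r$ grows at most polynomially. The word \emph{flat} refers to the case $\Omega=\R^d_+$. Flat pairs, extended by zero, are pairs in every $\Omega$. Since $u=0$ for $y\le-1$, the Poincar\'e and Hardy inequalities hold on vertical segments, and we use them freely.

\smallskip\noindent\underline{\it Sources.} A \emph{source} is a triple $\bff=(F,f,g)$ of a matrix field, a vector field and a function, with $|\bff|^2=|F|^2+(y+2)^2|f|^2+g^2$. For $\bphi=(\varphi,\psi)$ let
\[
B(\bu,\bphi)=\int\nabla u:\nabla\varphi-p\,\nabla\cdot\varphi-\psi\,\nabla\cdot u,\qquad
\langle\bff,\bphi\rangle=\int F:\nabla\varphi+f\cdot\varphi+g\psi .
\]
We call $\bu$ a \emph{solution with source $\bff$} if $B(\bu,\bphi)=\langle\bff,\bphi\rangle$ for all pairs $\bphi$ of bounded support. It is \emph{homogeneous} if $\bff=0$. For $\sigma:\R^n\to\R^d$, the surface force $\sigma\delta$ is the source $(\sigma\otimes\mathbf e_d1_{\{-1<y<0\}},0,0)$, so that $\langle\sigma\delta,\bphi\rangle=\int\sigma\cdot\varphi(x,0)\,dx$. For Lipschitz $\chi$,
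\begin{equation}\label{comm}
B(\chi\bu,\bphi)=B(\bu,\chi\bphi)+\langle\cC_\chi\bu,\bphi\rangle,\qquad
\cC_\chi\bu:=\big(u\otimes\nabla\chi,\ p\nabla\chi-(\nabla u)\nabla\chi,\ -u\cdot\nabla\chi\big).
\end{equation}

\subsection{Organization of the paper}
Section \ref{sec.poly} collects facts on Stokes polynomials and energy solutions. Section \ref{sec.weight} proves the weighted inequalities. Section \ref{sec.het} solves the weighted problem and describes $\cS_m(\Omega)$. Theorems \ref{thm.bl}--\ref{thm.main} are proved in Section \ref{sec.reg}, and Theorem \ref{thm.sharp} in Section \ref{sec.sharp}.

\section{Stokes polynomials and energy solutions}\label{sec.poly}

We use the classical analyticity up to a flat boundary (see \cite[Chapter 6]{M}). If a flat pair $\bZ=(Z,q)$ is a homogeneous solution in $Q_\rho$, then
\begin{equation}\label{analytic}
\sup_{Q_{\rho/2}\cap\R^d_+}\big(|\nabla^{k+1}Z|+|\nabla^kq|\big)\le C^{k+1}k!\,\rho^{-k}[\bZ]_\rho,\qquad k\ge0 .
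\end{equation}
In particular, tempered homogeneous flat solutions are Stokes polynomials. Until Theorem \ref{thm.liouville} is proved, we regard Stokes polynomials as flat pairs, equal to zero for $y<0$. The Taylor polynomial $\bP\in\cS_m(\R^d_+)$ of $\bZ$ at the origin satisfies
\begin{equation}\label{taylor}
\sup_{Q_r}|\bZ-\bP|\le C^m\Big(\frac r\rho\Big)^m[\bZ]_\rho\quad(r\le\rho/2),\qquad
\sup_{Q_r}|\bP|\le C^m\Big(1+\frac r\rho\Big)^{m-1}[\bZ]_\rho\quad(r>0).
\end{equation}

Let $\bZ$ be a flat solution whose source $\bff$ vanishes in $\{y<T/2\}$. Its \emph{wall stress} is $\sigma(\bZ)=(\partial_yZ-q\mathbf e_d)|_{y=0^+}$. Integration by parts gives, for test pairs that need not vanish on $\{y=0\}$,
\begin{equation}\label{jump}
B(\bZ,\bphi)=\langle\bff,\bphi\rangle-\int\sigma(\bZ)\cdot\varphi(x,0)\,dx .
\end{equation}
Thus $\bZ$ is a solution in $\Omega$ with source $\bff-\sigma(\bZ)\delta$. By \eqref{analytic}, for each cube $I\subset\R^n$ of side at least $T$,
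\begin{equation}\label{stress}
\|\sigma(\bZ)\|_{L^2(I)}\le CT^{-1/2}\|\bZ\|_{L^2(2I\times(0,T/2))}.
\end{equation}

For a Stokes polynomial $\bP$, let $\bP_k$ be its homogeneous part of degree $k$, whose pressure has degree $k-1$. Put $\|\bP_k\|=\sup_{Q_1}|\bP_k|$.

\begin{lemma}\label{lem.poly}
The map $\sigma$ is a bijection from $\cS_m(\R^d_+)$ onto the $\R^d$-valued polynomials on $\R^n$ of degree at most $m-1$. Hence $N_m:=\dim\cS_m(\R^d_+)=d\binom{m+d-2}{d-1}$. For $\bP\in\cS_m(\R^d_+)$ and $r>0$,
\begin{equation}\label{polyest}
\sum_{k=1}^mr^{k-1}\|\bP_k\|\le C^m\min\big\{[\bP]_r,\ \|\sigma(\bP)\|_{\uL((-r,r)^n)}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
A Stokes polynomial $(P,Q)$ with stress $(\sigma',\sigma_d)$ solves $\Delta Q=0$ and $\Delta P=\nabla Q$. Its Cauchy data on $\{y=0\}$ are
\[
Q=-\sigma_d,\qquad\partial_yQ=-\nabla'\cdot\sigma',\qquad P=0,\qquad\partial_yP=(\sigma',0).
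\]
Conversely, for any polynomial $\sigma$ these Cauchy problems have unique polynomial solutions. Then $\nabla\cdot P$ is harmonic with zero Cauchy data, so it vanishes.

The solutions are finite sums of terms in which $(-\Delta')^j$ is combined with at least $2j$ integrations in $y$. Their coefficients are therefore bounded by $C^m$ times those of $\sigma$. Finally, the coefficients of a polynomial of degree at most $m$ are bounded by $C^m$ times its $L^2$ norm on a fixed box, as one sees by expanding in Legendre polynomials. This gives \eqref{polyest} for $r=1$, and scaling gives the general case.
\end{proof}

From now until Section \ref{sec.sharp}, $\Omega$ is admissible. For $2\le T\le\infty$ put $\Omega_T=\Omega\cap\{y<T\}$. Let $\mathcal H_T$ be the completion, in the norm $\|\bu\|_{L^2(\Omega_T)}$, of the restrictions to $\Omega_T$ of pairs in $C_0^\infty(\Omega)^{d+1}$. No boundary condition is imposed on $\{y=T\}$. Let $B_T$ be the form $B$ integrated over $\Omega_T$.

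\begin{lemma}\label{lem.energy}
\begin{enumerate}
\item[(i)] The form $B_T$ defines an isomorphism from $\mathcal H_T$ onto its dual, with bounds independent of $T$.
\item[(ii)] If $(u,p)$ solves \eqref{S} with $R\ge2$, then $\|p-c\|_{L^2(B_{R/2,+})}\le C\|\nabla u\|_{L^2(B_{R,+})}$, where $c$ is the mean of $p$ over $Q_{R/2}\cap\R^d_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{H}, for $X\in\partial\R^d_+$,
\begin{equation}\label{localp}
\|q\|_{L^2(\Omega\cap(X+Q_1))}\le C\|\nabla q\|_{H^{-1}(\Omega\cap(X+Q_2))}+C\|q\|_{L^2(\R^d_+\cap(X+Q_1))}.
\end{equation}
Let $q\in L^2(\Omega_T)$. Let $M$ be the supremum of $\int_{\Omega_T}q\,\nabla\cdot\varphi$ over $(\varphi,0)$ in the unit ball of $\mathcal H_T$. In $\R^d_+$, the divergence has a bounded right inverse from $L^2$ into the homogeneous space $\dot H^1_0$; this follows from the case of cubes by scaling. Applying it to $q1_{\{0<y<T\}}$ gives $\|q\|_{L^2(0<y<T)}\le CM$.

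Now square \eqref{localp} and sum over $X\in\Z^n\times\{0\}$. By bounded overlap, $\|q\|_{L^2(\Omega_T)}\le CM$. This inf-sup condition and the Lax--Milgram lemma on divergence-free fields give (i).

For (ii), use $\nabla p=\Delta u$. Apply the pressure inequality in the box $Q_{R/2}\cap\R^d_+$, and sum \eqref{localp} for $q=p-c$ over cubes $X+Q_1\subset Q_{R/2}$ that cover $B_{R/2,+}\cap\{y<1\}$ with bounded overlap.
\end{proof}

With $T=\infty$, each source $\bff\in L^2$ has a unique \emph{energy solution} $\bu\in\mathcal H_\infty$, and $\|\bu\|_{L^2}\le C\|\bff\|_{L^2}$. The lemma applies in particular to $\Omega=\R^d_+$.

\section{Weighted inequalities in the half-space}\label{sec.weight}

Let $m\ge1$ and $b>0$. For $0\le j\le m-1$ set
\[
\beta_j=\frac{m^j}{j!},\qquad\tau_j=m-1-j+\frac n2,
\]
and define a weight on $\R^n$ by
\[
\omega(x)^2=b^{2m+n-1}W(|x|/b),\qquad W(t)=\beta_{m-1}+\sum_{j=0}^{m-1}\beta_jt^{2\tau_j+1}.
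\]
The $\beta_j$ increase from $\beta_0=1$, and their sum is at most $e^m$. The exponents $2\tau_j+1$ lie between $2$ and $2m+n-1$. Treating $t\le1/2$ and $t\ge1/2$ separately, we find $W'\le CmW$. Hence
\begin{equation}\label{omega}
C^{-m}\le\frac{\omega(x)}{(b+|x|)^{m-1+d/2}}\le C^m,\qquad|\nabla'\omega|\le C\frac mb\,\omega .
\end{equation}
Let $\cD$ be the space of real functions on $\R^n$ with Fourier transform in $C_0^\infty(\R^n\setminus\{0\})$, and let $|D|=(-\Delta')^{1/2}$. In this section $\|\cdot\|$ is the norm of $L^2(\R^n)$, and $C$ depends only on $d$.

\begin{proposition}\label{prop.mellin}
Let $v\in\cD$.
\begin{enumerate}
\item[(i)] $\displaystyle\int\omega^2\,v\,|D|v\,dx\ge0$.
\item[(ii)] If $|D|v=\nabla'\cdot a$ with $a\in\cD^n$, then
$\|\omega\nabla'v\|\le C\|\omega\nabla'\cdot a\|+C\dfrac mb\|\omega a\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling we take $b=1$. For a constant weight both claims follow from Plancherel's theorem. We may therefore drop the constant term of $W$.

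\smallskip\noindent{\bf Step 1: The Mellin transform.}
Let $Y$ run through a real orthonormal basis of spherical harmonics on $S^{n-1}$, extended with homogeneity zero. For $n=1$ these are the even and the odd function on $\{\pm1\}$, of degrees $0$ and $1$. Let $\ell$ be the degree of $Y$, and put $\nu=\ell+\frac{n-1}2$. For $\re\lambda>0$ define the holomorphic functions
\[
U(\lambda)=\int v\,Y|x|^{\lambda-\frac{n+1}2}dx,\qquad H(\lambda)=\int(|D|v)\,Y|x|^{\lambda-\frac{n-1}2}dx .
\]
Since $|x|^{\ell+2i}Y$ is a polynomial and all moments of $v$ vanish,
\begin{equation}\label{zeros}
U(\nu+1+2i)=0,\qquad i=0,1,2,\dots
\end{equation}
Away from the origin, the Fourier transform of $|x|^{-s}Y$ is
\[
c\,2^{-s}\frac{\Gamma((\ell+n-s)/2)}{\Gamma((\ell+s)/2)}|\xi|^{s-n}Y,
\]
with $c$ independent of $s$ (\cite[Chapter IV, Theorem 4.1]{SW} and analytic continuation). It follows that
\[
H=\Lambda U,\qquad\Lambda(\lambda)=G(\nu+\lambda)G(\nu-\lambda),\qquad G(z)=\sqrt2\,\frac{\Gamma((z+1)/2)}{\Gamma(z/2)} .
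\]
The reflection formula gives
\begin{equation}\label{reflect}
G(-z)=-\tan(\pi z/2)\,G(z+1).
\end{equation}

Write $\int_\tau$ for the integral over $\re\lambda=\tau$ with respect to $d(\im\lambda)/2\pi$, and put $A=|\lambda|+\nu$. Plancherel's theorem in $\log|x|$ gives, for $\tau>0$,
\begin{align}
\int|x|^{2\tau+1}v\,|D|v&=\sum_Y\int_{\tau+1/2}(\re\Lambda)|U|^2,&
\int|x|^{2\tau+1}\big||D|v\big|^2&=\sum_Y\int_\tau|\Lambda U|^2,\label{pl1}\\
\int|x|^{2\tau+1}|\nabla'v|^2&\le2\sum_Y\int_\tau A^2|U|^2,&
\int|x|^{2\tau+1}|a|^2&\ge\frac12\sum_Y\int_{\tau+1}\frac{|\Lambda U|^2}{A^2}.\label{pl2}
\end{align}
In \eqref{pl2} we used $|\lambda\pm\frac{n-1}2|^2+\ell(\ell+n-2)\le2A^2$. For the last inequality, write $H=-\int a\cdot\nabla'(|x|^{\lambda-\frac{n-1}2}Y)$ and apply Bessel's inequality on the sphere. The vector fields $(\lambda-\frac{n-1}2)Yx+\nabla_SY$ are mutually orthogonal there.

\smallskip\noindent{\bf Step 2: Proof of (i).}
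For $\re z\ge0$ and $\im z>0$, the product formula for $\Gamma$ gives
\[
\arg G(z)=\sum_{i\ge0}\big(\arg(z+2i)-\arg(z+2i+1)\big)\in[0,\pi/2],
\]
because $\arg(z+i)$ decreases in $i$. Let $\re\lambda=\tau_j+1/2$, so that $\re\lambda-\nu$ is an integer. By symmetry we may take $\im\lambda>0$. Then $\arg G(\nu+\lambda)\in[0,\pi/2]$.

If $\re\lambda\le\nu$, then $\arg G(\nu-\lambda)\in[-\pi/2,0]$. If $\re\lambda>\nu$, the same is true by \eqref{reflect}, since $\tan(\pi(\lambda-\nu)/2)$ lies on the positive imaginary axis. Thus $\re\Lambda\ge0$, and (i) follows from \eqref{pl1}.

\smallskip\noindent{\bf Step 3: The good frequencies in (ii).}
On the lines $\re\lambda=\tau_j$ we have $\re\lambda-\nu\in\frac12+\Z$. Hence $|\lambda-\nu|\ge1/2$ and $|\tan(\pi(\lambda-\nu)/2)|=1$. By Stirling's formula, $|G(z)|^2\ge c|z|$ for $\re z\ge1/2$. With \eqref{reflect}, this gives $|\Lambda|^2\ge cA|\lambda-\nu|$ on these lines.

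Since $\tau_{j+1}+1=\tau_j$, by \eqref{pl1} and \eqref{pl2} it suffices to prove, for each $Y$,
\begin{equation}\label{goal}
\sum_{j=0}^{m-1}\beta_j\int_{\tau_j}A^2|U|^2\le C\sum_{j=0}^{m-1}\beta_j\int_{\tau_j}A|\lambda-\nu||U|^2+Cm^2\sum_{j=0}^{m-2}\beta_{j+1}\int_{\tau_j}\frac{|\lambda-\nu|}A|U|^2 .
\end{equation}
Fix $\epsilon=10^{-5}/n$. A point $\lambda$ on the line $\re\lambda=\tau_j$ is \emph{good} if $|\lambda-\nu|\ge\epsilon\min\{A,j+1\}$, and \emph{bad} otherwise.

Points with $|\lambda-\nu|\ge\epsilon A$ are controlled by the first sum on the right of \eqref{goal}. If $|\lambda-\nu|<\epsilon A$, then $A\le3\nu$ and $\tau_j\ge\nu/4$, so $A\le12\tau_j\le Cm$. In this case $j\le m-2$, since $j=m-1$ would give $|\lambda-\nu|<6n\epsilon<1/2$. If such a point is good, then
\[
m^2\beta_{j+1}\frac{|\lambda-\nu|}A=\beta_j\frac{m^3}{A}\,\frac{|\lambda-\nu|}{j+1}\ge c\beta_jA^2 .
\]
So the contribution of all good points is bounded by the right-hand side of \eqref{goal}.

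\smallskip\noindent{\bf Step 4: The bad frequencies.}
Suppose that bad points exist. Let $k=m-1+\frac n2-\nu\in\frac12+\Z$, so that $\tau_j-\nu=k-j$, and put $\mu=\min\{k,\nu\}$. At a bad point,
\[
\tfrac12\le|j-k|\le|\lambda-\nu|<\epsilon\min\{3\nu,j+1\}.
\]
This gives $j+1\le2k$. Hence every bad point satisfies $|\lambda-\nu|\le3\epsilon\mu$, and $\mu\ge1/(6\epsilon)$.

Choose $\rho\in\frac12+\Z$ with $\mu/200\le\rho\le\mu/100$, and set $j_\pm=k\pm\rho$. These are integers in $[0,m-1]$. All bad points lie in the disc $|\lambda-\nu|\le\rho/20$, so the lines $\re\lambda=\tau_{j_\pm}=\nu\mp\rho$ consist of good points. Put
\[
\mathcal N=\sum_\pm\beta_{j_\pm}\int_{\tau_{j_\pm}}|U|^2 .
\]
Let $\mathcal L$ be the affine function with $\mathcal L(j_\pm)=\log\beta_{j_\pm}$. Between $j_-$ and $j_+$, the second differences of $\log\beta_j$ equal $-\log(1+1/j)\ge-2/k$. Therefore
\begin{equation}\label{chord}
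\log\beta_j\le\mathcal L(j)+\rho^2/k\le\mathcal L(j)+\rho/100,\qquad j_-\le j\le j_+ .
\end{equation}

The function $\widetilde U(\lambda)=e^{\mathcal L(k+\nu-\lambda)/2}U(\lambda)$ satisfies $|\widetilde U|^2=e^{\mathcal L(j)}|U|^2$ on $\re\lambda=\tau_j$. It has the form $\int_\R e^{\lambda t}\phi(t)\,dt$, and $\sum_\pm\|e^{(\nu\pm\rho)t}\phi\|_{L^2(\R)}^2=\mathcal N$. The Cauchy--Schwarz inequality on $t>0$ and on $t<0$ gives $|\widetilde U|^2\le C\mathcal N$ in the disc $|\lambda-\nu|\le\rho/2$.

By \eqref{zeros}, $\widetilde U$ has at least $\rho/40-1$ zeros in the smaller disc $|\lambda-\nu|\le\rho/20$. The corresponding Blaschke factors of the larger disc have modulus at most $1/4$ on the smaller one. The maximum principle gives
\[
|\widetilde U(\lambda)|^2\le C\,16^{-\rho/40}\mathcal N\le Ce^{-\rho/15}\mathcal N,\qquad|\lambda-\nu|\le\rho/20 .
\]
The bad points lie on at most $\rho$ segments of length at most $\rho$, and $A\le3\nu$ there. By \eqref{chord}, their contribution to the left of \eqref{goal} is at most
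\[
C\nu^2\rho^2e^{\rho/100-\rho/15}\mathcal N\le C\nu^2\mathcal N\le C\sum_\pm\beta_{j_\pm}\int_{\tau_{j_\pm}}A^2|U|^2 .
\]
The last expression involves only good points, so Step 3 completes the proof.
\end{proof}

\begin{corollary}\label{cor.ext}
For $\phi\in\cD^d$ there is a smooth, rapidly decreasing solution $\bE_\phi=(E,\Pi)$ of the homogeneous Stokes equations in $\overline{\R^d_+}$, linear in $\phi$, with $E(\cdot,0)=\phi$ and
\[
\|\omega E(\cdot,y)\|+y\|\omega\nabla E(\cdot,y)\|+y\|\omega\Pi(\cdot,y)\|\le C\|\omega\phi\|,\qquad0<y\le b/m .
\]
\end{corollary}

\begin{proof}
Let $h=(h',h_d)=e^{-y|D|}\phi$ and $\vartheta=|D|^{-1}\nabla'\cdot h'-h_d$. Both are harmonic, and $\partial_y\vartheta=-\nabla\cdot h$. Hence
\[
E=h+y\nabla\vartheta,\qquad\Pi=2\partial_y\vartheta
\]
is a solution with trace $\phi$. By Proposition \ref{prop.mellin} (i), $\|\omega h(\cdot,y)\|$ is nonincreasing in $y$. By \eqref{omega}, $\omega$ varies by a bounded factor over distances $y\le b/m$. Interior estimates for harmonic functions then give $\|\omega\nabla^kh(\cdot,y)\|\le Cy^{-k}\|\omega\phi\|$ for $k\le2$.

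Apply Proposition \ref{prop.mellin} (ii) with $a=h'(\cdot,y)$, and with $a$ equal to a first derivative of $h'$. Since $m/b\le1/y$, we obtain $\|\omega\nabla^k\vartheta(\cdot,y)\|\le Cy^{-k}\|\omega\phi\|$ for $k=1,2$.
\end{proof}

\section{Heterogeneous Stokes polynomials}\label{sec.het}

\subsection{The weighted problem}
Let $K$ and $T_0$ be large constants, fixed below in terms of $d$ and $L$. In this subsection
\[
m\ge1,\qquad T\ge T_0,\qquad b=KmT,
\]
and $\omega=\omega(x)$ is the weight of Section \ref{sec.weight}. All constants are independent of $m$ and $T$. We write
\[
\|\sigma\|_\omega=\|\sigma/\omega\|_{L^2(\R^n)},\qquad\|\bff\|_\omega=\big\||\bff|/\omega\big\|_{L^2(\Omega_T)},\qquad\|\bu\|_\omega=\big\||\bu|/\omega\big\|_{L^2(\Omega_T)} .
\]

We begin with the channel. By \eqref{omega} and the Poincar\'e inequality, $|\nabla'\omega|\le C\omega/(KT)$ and
\[
|B_T(\omega\bv,\omega^{-1}\bphi)-B_T(\bv,\bphi)|\le CK^{-1}\|\bv\|_{L^2(\Omega_T)}\|\bphi\|_{L^2(\Omega_T)},\qquad\bv,\bphi\in\mathcal H_T .
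\]
Fix $K\ge4$ so large that the perturbed form is still an isomorphism, by Lemma \ref{lem.energy}, both for $\Omega$ and for $\R^d_+$. Then each source with $\|\bff\|_\omega<\infty$ has a unique channel solution $\cG\bff\in\omega\mathcal H_T$:
\begin{equation}\label{channel}
B_T(\cG\bff,\bphi)=\langle\bff,\bphi\rangle\quad(\bphi\in\omega^{-1}\mathcal H_T),\qquad\|\cG\bff\|_\omega\le C\|\bff\|_\omega .
\end{equation}

Next we solve in the half-space. The constant in the first estimate below is $C$, not $C^m$, and this is the essential point.

\begin{lemma}\label{lem.flat}
Let $\bff$ be supported in $\{T/2\le y\le T\}$, with $\|\bff\|_\omega<\infty$. There is a flat solution $\cF\bff$ with source $\bff$, linear in $\bff$, such that $\|\cF\bff\|_\omega<\infty$ and
\[
\|\sigma(\cF\bff)\|_\omega\le CT^{-1/2}\|\bff\|_\omega,\qquad[\cF\bff]_r\le C^mr^{m-1}\|\bff\|_\omega\quad(r\ge b).
\]
\end{lemma}

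\begin{proof}
We normalize $\|\bff\|_\omega=1$.

\smallskip\noindent{\bf Step 1: A solution with the right growth.}
Let $\rho_k=2^kb$. Let $\bff_0$ be the restriction of $\bff$ to $Q_{2b}$, and for $k\ge1$ let $\bff_k$ be its restriction to $Q_{2\rho_k}\setminus Q_{\rho_k}$. The flat energy solutions $\bZ_k$ with these sources satisfy
\begin{equation}\label{Zk}
\|\bZ_k\|_{L^2}\le C\|\bff_k\|_{L^2}\le C^m\rho_k^{m-1+d/2}\|\bff_k\|_\omega .
\end{equation}
For $k\ge1$, let $\bY$ be the flat energy solution with a source $\mathbf h$ supported in $Q_{\rho_k/2}$. By \eqref{analytic}, $|\bY|\le C\rho_k^{-d/2}\|\mathbf h\|_{L^2}$ in $\{y\le T\}\setminus Q_{\rho_k}$. The symmetry of $B$ gives
\[
|\langle\mathbf h,\bZ_k\rangle|=|\langle\bff_k,\bY\rangle|\le C(T/\rho_k)^{1/2}\|\bff_k\|_{L^2}\|\mathbf h\|_{L^2}.
\]
Hence $[\bZ_k]_{\rho_k/2}\le C^m2^{-k/2}\rho_k^{m-1}$.

Let $\bP^{(k)}\in\cS_m(\R^d_+)$ be the Taylor polynomial of $\bZ_k$ for $k\ge1$, and let $\bP^{(0)}=0$. By \eqref{taylor} and \eqref{Zk}, for $r\ge b$,
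\[
[\bZ_k-\bP^{(k)}]_r\le C^mr^{m-1}\big(2^{-k/2}+(\rho_k/r)^{d/2}1_{\{\rho_k\le4r\}}\big).
\]
So $\bZ=\sum_k(\bZ_k-\bP^{(k)})$ is a flat solution with source $\bff$, and $[\bZ]_r\le C^mr^{m-1}$ for $r\ge b$.

For $i\ge2$, the pair $\bZ-\sum_{|k-i|\le1}\bZ_k$ is a homogeneous solution in $Q_{4\rho_i}\setminus\overline Q_{\rho_i/2}$. By \eqref{analytic}, its modulus is at most $C^m\rho_i^{m-1}$ on $(Q_{2\rho_i}\setminus Q_{\rho_i})\cap\{y<T\}$. This set therefore contributes at most $C^m(2^{-i/2}+\sum_{|k-i|\le1}\|\bff_k\|_\omega)$ to $\|\bZ\|_\omega$. These numbers are square summable, so $\|\bZ\|_\omega<\infty$.

\smallskip\noindent{\bf Step 2: Correction by a polynomial.}
For $\phi\in\cD^d$, use $\bE_\phi$ as a test pair in \eqref{jump}. Since $\bE_\phi$ is a homogeneous solution and the velocity of $\bZ$ vanishes on $\{y=0\}$, we have $B(\bZ,\bE_\phi)=0$. By Corollary \ref{cor.ext},
\[
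\Big|\int\sigma(\bZ)\cdot\phi\Big|=|\langle\bff,\bE_\phi\rangle|\le CT^{-1/2}\|\omega\phi\|_{L^2}.
\]
The Riesz representation theorem gives $\sigma^*$, linear in $\bff$, with $\|\sigma^*\|_\omega\le CT^{-1/2}$, such that $\sigma^*-\sigma(\bZ)$ annihilates $\cD^d$. The Fourier transform of this difference is supported at the origin, so the difference is a polynomial. By \eqref{omega} and \eqref{stress},
\[
\|\sigma^*-\sigma(\bZ)\|_{\uL((-r,r)^n)}\le C^mT^{-1/2}r^{m-1/2},\qquad r\ge b .
\]
Its degree is thus at most $m-1$, and it equals $\sigma(\bP)$ for a unique $\bP\in\cS_m(\R^d_+)$. Apply \eqref{polyest} with $r=b$ and recall that $b/T=Km$. This gives $[\bP]_r\le C^mr^{m-1}$ for $r\ge b$. Also $\|\bP\|_\omega<\infty$. We set $\cF\bff=\bZ+\bP$.
\end{proof}

Let $\chi=\chi(y)$ equal $1$ for $y\le T/2$, equal $0$ for $y\ge T$, and be affine in between. Then $\cC_\chi\bu$ is supported in $\{T/2\le y\le T\}$, and $\|\cC_\chi\bu\|_\omega\le C\|\bu\|_\omega$. Define
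\[
\mathcal K\bff=-\sigma(\cF\cC_\chi\cG\bff).
\]
By \eqref{channel} and Lemma \ref{lem.flat}, $\|\mathcal K\bff\|_\omega\le CT^{-1/2}\|\bff\|_\omega$. We fix $T_0\ge2$ so large that
\begin{equation}\label{contr}
\|\mathcal K\bff\|_\omega\le\tfrac12\|\bff\|_\omega\qquad\text{for all }m\ge1,\ T\ge T_0 .
\end{equation}

\begin{proposition}\label{prop.solver}
Let $\bff$ be supported in $\{y\le T/2\}$, with $\|\bff\|_\omega<\infty$. There is a solution $\bz$ in $\Omega$ with source $\bff$, linear in $\bff$, such that $\|\bz\|_\omega<\infty$ and
\[
[\bz]_r\le C^mr^{m-1}\|\bff\|_\omega,\qquad r\ge b .
\]
\end{proposition}

\begin{proof}
Since $\|\sigma\delta\|_\omega\le\|\sigma\|_\omega$, \eqref{contr} shows that the equation $\sigma=\mathcal K(\bff+\sigma\delta)$ has a unique solution, with $\|\sigma\|_\omega\le\|\bff\|_\omega$. Put
\[
\bu=\cG(\bff+\sigma\delta),\qquad\bZ=-\cF\cC_\chi\bu,\qquad\bz=\chi\bu+\bZ .
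\]
Then $\sigma(\bZ)=\sigma$. By \eqref{comm}, $\chi\bu$ has source $\bff+\sigma\delta+\cC_\chi\bu$. By \eqref{jump}, $\bZ$ has source $-\cC_\chi\bu-\sigma\delta$ in $\Omega$. So $\bz$ has source $\bff$. The bounds follow from \eqref{omega}, \eqref{channel} and Lemma \ref{lem.flat}.
\end{proof}

\subsection{Solutions of polynomial growth}
We set $R_0=KT_0$ and $\cS_0(\Omega)=\{0\}$.

\begin{proposition}\label{prop.structure}
There is $C_1=C_1(d,L)$ such that, with $b_m=C_1^m\ge R_0m$, the following holds. For every $m\ge1$ there is a linear bijection $\bP\mapsto\bw_\bP$ from $\cS_m(\R^d_+)$ onto $\cS_m(\Omega)$ with
\begin{equation}\label{close}
[\bw_\bP-\bP]_r\le\tfrac12[\bP]_r,\qquad r\ge b_m .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cT_m$ be the space of tempered homogeneous solutions in $\Omega$ with
\[
\int_{\Omega_{T_0}}|\bw|^2(1+|x|)^{2-2m-d}<\infty .
\]

\smallskip\noindent{\bf Step 1: Existence.}
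For $1\le k\le m$, apply Proposition \ref{prop.solver} with $k$ in place of $m$, with $b=b_m$ and $T=b_m/(Kk)$, to the source $\sigma(\bP_k)\delta$. By \eqref{omega},
\[
\|\sigma(\bP_k)\|_\omega^2\le C^k\|\bP_k\|^2\int(b_m+|x|)^{-n-1}dx\le C^kb_m^{-1}\|\bP_k\|^2 .
\]
Adding the resulting solution to $\bP_k$ gives a homogeneous solution $\bw_{\bP_k}\in\cT_k$ with
\[
[\bw_{\bP_k}-\bP_k]_r\le C^kb_m^{-1/2}r^{k-1}\|\bP_k\|,\qquad r\ge b_m .
\]
Set $\bw_\bP=\sum_k\bw_{\bP_k}$. By \eqref{polyest}, \eqref{close} holds if $C_1$ is large. In particular, $\bP\mapsto\bw_\bP$ is injective.

\smallskip\noindent{\bf Step 2: $\dim\cT_m\le N_m$.}
Take $T=T_0$ and $\bw\in\cT_m$. By \eqref{channel} for $\R^d_+$, there is a unique flat pair $\bY$ on $\{0<y<T\}$ with $\|\bY\|_\omega<\infty$ and $B_T(\bY,\bphi)=B_T(\bw,\bphi)$ for all flat channel test pairs $\bphi$. It is a homogeneous solution in $\{0<y<T\}$. By \eqref{stress}, $\sigma:=\sigma(\bY)$ satisfies $\|\sigma\|_\omega<\infty$.

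Let $\bphi$ be a test pair in $\Omega_T$. The pair $(1-\chi)\bphi$ is flat, so $B_T(\bw-\bY,(1-\chi)\bphi)=0$. Moreover $B_T(\bw,\chi\bphi)=0$, and $B_T(\bY,\chi\bphi)=-\langle\sigma\delta,\bphi\rangle$ by \eqref{jump}. Hence $\bw-\bY=\cG(\sigma\delta)$.

The pair $\bZ=\bw-\chi\cG(\sigma\delta)$ equals $\bY$ for $y<T/2$. It is thus a tempered flat solution with source $-\cC_\chi\cG(\sigma\delta)$ and stress $\sigma$. It differs from $-\cF\cC_\chi\cG(\sigma\delta)$ by a Stokes polynomial, so $\sigma-\mathcal K(\sigma\delta)$ is a polynomial. This polynomial has finite norm $\|\cdot\|_\omega$, so its degree is at most $m-1$.

If it vanishes, then $\sigma=0$ by \eqref{contr}. In that case $\bw=\bZ$ is a Stokes polynomial with zero stress, and $\bw=0$. The linear map $\bw\mapsto\sigma-\mathcal K(\sigma\delta)$ is therefore injective, and $\dim\cT_m\le N_m$.

\smallskip\noindent{\bf Step 3: Conclusion.}
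Steps 1 and 2 give $\cT_m=\{\bw_\bP:\bP\in\cS_m(\R^d_+)\}\subset\cS_m(\Omega)$. Conversely, let $\bw\in\cS_m(\Omega)$. Lemma \ref{lem.energy} (ii), applied on dyadic cubes, gives $[\bw]_r=o(r^m)$. Hence $\bw\in\cT_{m+2}$, and $\bw=\bw_\bP$ for the map of Step 1 at level $m+2$. By \eqref{close}, $\bP$ has degree at most $m$. By Step 1, $\bw\in\cT_m$.
\end{proof}

For $\bw=\bw_\bP\in\cS_m(\Omega)$, \eqref{close} and \eqref{polyest} give
\begin{gather}
[\bw]_r\le C^m(r/\rho)^{m-1}[\bw]_\rho\qquad(r\ge\rho\ge b_m),\label{growth}\\
\bw-\bw_{\bP_m}\in\cS_{m-1}(\Omega),\qquad\|\bP_m\|\le C^m\limsup_{r\to\infty}r^{1-m}[\bw]_r .\label{top}
\end{gather}
The radius $b_m$ is exponentially large. This is harmless, because a factor $b_m$ can be absorbed in $C^m$.

\section{Large-scale regularity and boundary layers}\label{sec.reg}

\subsection{Sources supported in an annulus}
For $R\ge1$, let $\eta_R$ be a cut-off equal to $1$ on $Q_R$ and supported in $Q_{2R}$, with $|\nabla\eta_R|\le C/R$. Then $\|\cC_{\eta_R}\bu\|_{L^2}\le C\|\bu\|_{L^2(Q_{2R})}$.

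\begin{proposition}\label{prop.annulus}
Let $m\ge0$ and $R\ge R_0(m+1)$. Let $\bff$ vanish outside $Q_{2R}\setminus Q_R$, and put $M=R^{-d/2}\|\bff\|_{L^2}$. There is a solution $\bz$ in $\Omega$ with source $\bff$, linear in $\bff$, such that
\[
[\bz]_r\le C^{m+1}M\min\big\{(r/R)^m,(r/R)^{m-1}\big\},\qquad r\ge m+1 .
\]
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: A single power.}
We claim that for $k\ge1$ and $R\ge R_0k$ there is a solution $\bz^k$ with source $\bff$ and
\begin{equation}\label{zk}
[\bz^k]_r\le C^kM(r/R)^{k-1},\qquad r\ge k .
\end{equation}
Use the weight of order $k$ with $T=T_0$ and $b=R_0k$. Let $\bff'$ and $\bff''$ be the restrictions of $\bff$ to $\{y\le T/2\}$ and $\{y>T/2\}$. Let $\bZ$ be the flat energy solution with source $\bff''$. Let $\bP\in\cS_k(\R^d_+)$ be its Taylor polynomial, and put $\bY=\bZ-\bP$. By \eqref{taylor}, $[\bY]_r\le C^kM(r/R)^{k-1}$ for all $r>0$.

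For $|x|\le R/2$ we have $|\sigma(\bY)|\le C^kM(|x|/R)^k$. For $|x|\ge R/2$ we use $|\sigma(\bP)|\le C^kM(|x|/R)^{k-1}$, together with $\|\sigma(\bZ)\|_{L^2}\le CR^{d/2}M$, which follows from \eqref{stress}. By \eqref{omega},
\[
\|\bff'\|_\omega+\|\sigma(\bY)\|_\omega\le C^kR^{1-k}M .
\]
Define $\bz^k$ as $\bY$ plus the solution given by Proposition \ref{prop.solver} for the source $\bff'+\sigma(\bY)\delta$. This proves \eqref{zk} for $r\ge b$. For $k\le r\le b$ we use $[\,\cdot\,]_r\le(b/r)^{d/2}[\,\cdot\,]_b$.

We also let $\bz^0$ be the energy solution in $\Omega$. It satisfies $[\bz^0]_r\le CM(r/R)^{-1}$ for $r\ge R$, because $d\ge2$.

\smallskip\noindent{\bf Step 2: Normalizing the heterogeneous polynomials.}
Let $\bP$ be a homogeneous Stokes polynomial of degree $k$, and let $\bw_\bP$ be given by Proposition \ref{prop.structure} at level $k$. We claim that there is $\widetilde\bw_\bP\in\bw_\bP+\cS_{k-1}(\Omega)$, linear in $\bP$, with
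\begin{equation}\label{tilde}
[\widetilde\bw_\bP]_r\le C^kr^{k-1}\|\bP\|,\qquad r\ge k .
\end{equation}
For $k=1$ take $\widetilde\bw_\bP=\bw_\bP$. For $k\ge2$ let $\eta=\eta_{b_k}$. Let $\bz'$ be the solution from Step 1, of order $k-1$, for the source $\cC_\eta\bw_\bP$. By \eqref{close} and \eqref{zk},
\[
[\bz']_r\le C^kb_k\,r^{k-2}\|\bP\|,\qquad r\ge k .
\]
The pair $\widetilde\bw_\bP=(1-\eta)\bw_\bP+\bz'$ is a homogeneous solution. It satisfies \eqref{tilde}, since $b_k=C_1^k$ and $1-\eta$ vanishes on $Q_{b_k}$. The difference $\bw_\bP-\widetilde\bw_\bP=\eta\bw_\bP-\bz'$ belongs to $\cS_{k-1}(\Omega)$.

\smallskip\noindent{\bf Step 3: Removing the top degree.}
The homogeneous solution $\bz^{m+1}-\bz^m$ lies in $\cS_{m+1}(\Omega)$. By \eqref{top}, \eqref{zk} and Step 2,
\[
\bz^{m+1}-\bz^m=\widetilde\bw_\bP+\bw',\qquad\bw'\in\cS_m(\Omega),\qquad\|\bP\|\le C^{m+1}R^{-m}M,
\]
where $\bP$ is homogeneous of degree $m+1$. We set
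\[
\bz=\bz^{m+1}-\widetilde\bw_\bP=\bz^m+\bw' .
\]
The first expression gives $[\bz]_r\le C^{m+1}M(r/R)^m$ for all $r\ge m+1$.

It remains to show that $[\bw']_r\le C^{m+1}M(r/R)^{m-1}$ for $r\ge R$. If $m=0$, then $\bw'=0$. If $m\ge1$, we already know that $[\bw']_r\le C^{m+1}M(r/R)^m$ for $r\ge R$. Put $\rho=\max\{R,b_m\}$. For $R\le r\le\rho$, the extra factor $r/R$ is at most $b_m$. For $r\ge\rho$, apply \eqref{growth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
Constant pressures belong to $\cS_m(\Omega)$. By Lemma \ref{lem.energy} (ii), we may thus assume that $[\bu]_{R/2}\le CM$, where $M=\|\nabla u\|_{\uL(B_{R,+})}$.

If $R\le4R_0(m+1)$, take $\bw=0$. Then $[\bu]_r\le CR^{d/2}M\le C^mM$, which implies \eqref{est.main}.

Otherwise let $\eta=\eta_{R/4}$. Let $\bz$ be given by Proposition \ref{prop.annulus}, with radius $R/4$, for the source $\cC_\eta\bu$. Then $\bw=\eta\bu-\bz$ is a homogeneous solution in $\Omega$ with $[\bw]_r=O(r^{m-1})$, so $\bw\in\cS_m(\Omega)$. We have $\bu-\bw=\bz+(1-\eta)\bu$, and the last term vanishes on $Q_{R/4}$. Hence
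\[
[\bu-\bw]_r\le C^m(r/R)^mM,\qquad m+1\le r\le R/2 .
\]
For $1\le r\le m+1$, use $[\,\cdot\,]_r\le(m+1)^{d/2}[\,\cdot\,]_{m+1}$. \qed

\subsection{Proofs of Theorems \ref{thm.bl} and \ref{thm.liouville}}
By linearity it suffices to construct $\mathscr S[P]$ for $P$ homogeneous of degree $m$. We normalize $\sup_{Q_1}|P|=1$. Since $P(x,0)=0$, we have $|P|+|\nabla P|\le C^m(1+|x|)^{m-1}$ for $|y|\le1$.

Let $\zeta(y)$ be a smooth function equal to $1$ for $y\le0$ and to $0$ for $y\ge1$. We look for $(v,q)=\bz-(\zeta P,0)$, where $\bz$ is a solution with source
\[
\bff=\big(\nabla(\zeta P),\,0,\,-\nabla\cdot(\zeta P)\big).
\]
Then $(v,q)$ solves the required problem, because $v+P=z+(1-\zeta)P$ vanishes on $\partial\Omega$. The source lies in $\{|y|\le1\}$, so $\rho^{-d/2}\|\bff\|_{L^2(Q_{2\rho})}\le C^m\rho^{m-3/2}$ for $\rho\ge1$.

Let $\rho_k=2^kR_0m$. For the part of $\bff$ in $Q_{\rho_0}$ we take the energy solution $\bz_*$. It satisfies $[\bz_*]_r\le C^mr^{m-3/2}$ for $r\ge m$. For the part in $Q_{2\rho_k}\setminus Q_{\rho_k}$, $k\ge0$, Proposition \ref{prop.annulus} of order $m-1$ gives a solution $\bz_k$ with
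\[
[\bz_k]_r\le C^mr^{m-3/2}\min\big\{(r/\rho_k)^{1/2},(\rho_k/r)^{1/2}\big\},\qquad r\ge m .
\]
The sum $\bz=\bz_*+\sum_k\bz_k$ converges and is linear in $P$. It satisfies $[\bz]_r\le C^m(r+m)^{m-3/2}$ for $r\ge m$, and hence for all $r\ge1$. The Poincar\'e inequality bounds the velocity. This proves Theorem \ref{thm.bl}.

Now let $(P,Q)\in\cS_m(\R^d_+)$, regarded as a polynomial on all of $\Omega$. By \eqref{est.bl}, $(P,Q)+\mathscr S[P]$ belongs to $\cS_m(\Omega)$, and $\mathscr S[P]$ is of lower order than $(P,Q)$ at infinity. So the map in Theorem \ref{thm.liouville} is injective. It is onto, since $\dim\cS_m(\Omega)=N_m$ by Proposition \ref{prop.structure}. \qed

\section{Optimality of the minimal scale}\label{sec.sharp}

We place radial pipes under the wall and connect each of them to the half-space by a narrow slot. A flow that alternates in sign from pipe to pipe decays slowly towards the origin. By symmetry, it is orthogonal to $\cS_m(\Omega)$. We first take $d=3$. In this section $C$ is an absolute constant.

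\subsection{The domain}
Use cylindrical coordinates $(s,\theta,y)$. Let $\ep\in(0,1/4)$, let $m$ be large, and put
\[
\ell=m+2,\qquad h=\pi/\ell,\qquad S=1/(10h)=2R .
\]
For $0\le k<2\ell$, define the pipes and slots
\begin{align*}
\Pi_k&=\{0<s<S,\ kh<\theta<(k+1)h,\ -hs<y<0\},\\
\Sigma_k&=\{0<s<S,\ |\theta-(k+\tfrac12)h|<\ep h,\ y=0\}.
\end{align*}
Let $\Omega$ be the union of $\R^3_+$ and all the $\Pi_k$ and $\Sigma_k$. Put $s_j=Se^{-jh}$ and $\delta_j=hs_j$, and define the cells
\[
D_{k,j}=\Pi_k\cap\{s_{j+1}<s<s_j\},\qquad j\ge0 .
\]
Each cell has diameter less than $1/2$. After division by $\delta_j$, a cell, and likewise the union of two consecutive cells, is uniformly bi-Lipschitz equivalent to a cube.

The set $\Omega$ is a bumpy John domain with constant $C/\ep$. To see this, given $X$ and $\rho\ge1$, take the union of the closure of $(X+Q_{2\rho})\cap\R^3_+$ and the closures of the cells that meet $X+Q_\rho$. Let $\Omega_\rho(X)$ be the interior of the intersection of this union with $\Omega$. From a point of a cell, go to the centre of the cell, then vertically through the slot up to height $\rho$, and then to $X+\rho\mathbf e_3$. After length $t$, this path is at distance at least $c\ep t$ from $\partial\Omega_\rho(X)$. From points with $y\ge0$, a path of the same kind is obtained by skipping the first part, or by using a segment.

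Let $O$ be the rotation by the angle $h$ about the $y$-axis. A pair is \emph{odd} if $u(OX)=-Ou(X)$ and $p(OX)=-p(X)$.

\subsection{A slowly decaying flow}
Let $\bu=(u,p)$ be the energy solution in $\Omega$ of
\[
-\Delta u+\nabla p=0,\qquad\nabla\cdot u=\sum_k(-1)^k|D_{k,0}|^{-1}1_{D_{k,0}} .
\]
It is odd by uniqueness, and it solves \eqref{S} in $B_{R,+}$. Put $\varrho=(s^2+\max\{y,0\}^2)^{1/2}$. The proof of the next lemma is a Saint-Venant argument, in the spirit of \cite{LS}.

\begin{lemma}\label{lem.slow}
For each sufficiently small $\kappa>0$ there is $\ep>0$ such that, for all large $m$ and all $J\ge2$,
\[
\|\bu\|_{L^2(\varrho<s_J)}\ge c\,\ep^{1/2}e^{-\kappa J}\|\nabla u\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
Let $\eta_j$ equal $1$ for $\varrho\le s_{j+1}$, equal $0$ for $\varrho\ge s_j$, and be affine in $\varrho$ in between. Let $p_j$ be the mean of $p$ over $D_{0,j}$. For $j\ge1$ define the flux and the energy
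\[
\Phi_j=-\int_{\Pi_0}u\cdot\nabla\eta_j,\qquad E_j=\frac1{2\ell}\int_{\varrho<s_j}|\nabla u|^2,
\]
and put $E_0=\frac1{2\ell}\int_\Omega|\nabla u|^2>0$. Testing the equation with $u$ gives $E_0=p_0$. We normalize by setting $a_j=\delta_j^{3/2}|p_j|$ and $\phi_j=\delta_j^{-3/2}|\Phi_j|$.

\smallskip\noindent{\bf Step 1: Pressure and flux.}
The pressure inequality in one cell, and in two consecutive cells, gives
\begin{equation}\label{a}
\|p-p_j\|_{L^2(D_{0,j})}\le C\|\nabla u\|_{L^2(D_{0,j})},\qquad a_j\le e^{3h/2}a_{j+1}+C\sqrt{E_j}\quad(j\ge0).
\end{equation}
The velocity vanishes on the bottom of the pipe. Its $L^2$ norm on the top face of $D_{0,j}$ is therefore at most $C\delta_j^{1/2}\sqrt{E_j}$. The part of the slot in this face has area at most $C\ep\delta_j^2$. The divergence theorem in $\Pi_0$, applied to $(\eta_j-\eta_{j+1})u$ and to $(1-\eta_1)u$, gives
\begin{equation}\label{phi}
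\phi_j\le\phi_{j+1}+C\sqrt{\ep E_j}\quad(j\ge1),\qquad|1+\Phi_1|\le C\delta_0^{3/2}\sqrt{\ep E_0}.
\end{equation}

\smallskip\noindent{\bf Step 2: Energy.}
In the shell $A_j=\{y>0,\ s_{j+1}<\varrho<s_j\}$, oddness implies
\begin{equation}\label{shell}
\delta_j^{-1}\|u\|_{L^2(A_j)}+\|p\|_{L^2(A_j)}\le C\|\nabla u\|_{L^2(A_j)} .
\end{equation}
Indeed, cover $A_j$ by its intersections $V'$ with cones of angular radius $h$, whose axes form a maximal $h$-separated set in the upper hemisphere. Let $V$ be the corresponding sets of angular radius $2h$. They have bounded overlap, and after scaling they are uniformly bi-Lipschitz equivalent to a cube. Moreover $V'\cup OV'\subset V$.

Let $\bar u$ and $\bar p$ be the means over $V$. The Poincar\'e and pressure inequalities in $V$ control $u-\bar u$ and $p-\bar p$. Comparing these bounds on $V'$ and on $OV'$ controls $\bar u+O^{-1}\bar u$ and $2\bar p$. Since $|\bar u+O^{-1}\bar u|\ge|\bar u|$, \eqref{shell} follows.

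Now test the equation with $\eta_ju$ for $j\ge1$. Use \eqref{shell} in $A_j$. In the cells, use the Poincar\'e inequality and the first bound in \eqref{a}. This gives $E_{j+1}\le C(E_j-E_{j+1})+|p_j\Phi_j|$. Hence, for an absolute constant $\vartheta<1$,
\begin{equation}\label{E}
E_{j+1}\le\vartheta E_j+a_j\phi_j\qquad(j\ge1).
\end{equation}

\smallskip\noindent{\bf Step 3: Fast decay is impossible.}
Assume that $\vartheta e^{2\kappa}<1$ and $3h\le\kappa$. We claim that, for $\ep$ small depending only on $\kappa$,
\begin{equation}\label{claim}
a_J+\ep^{-1/2}\phi_J\ge e^{-\kappa J}\sqrt{E_0}.
\end{equation}
Suppose not, and let $M=\max_{0\le j\le J}e^{\kappa j}\sqrt{E_j}$. Iterating \eqref{a} and \eqref{phi} from $J$ down to $j$ gives
\[
a_j\le C_\kappa Me^{-\kappa j}\quad(0\le j\le J),\qquad\phi_j\le C_\kappa\ep^{1/2}Me^{-\kappa j}\quad(1\le j\le J).
\]
By \eqref{E}, for $1\le j<J$ and small $\ep$,
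\[
e^{2\kappa(j+1)}E_{j+1}\le(\vartheta e^{2\kappa}+C_\kappa\ep^{1/2})M^2<M^2 .
\]
The maximum is thus attained at $j\le1$, and $M\le e^\kappa\sqrt{E_0}$. Then $\delta_0^{3/2}E_0=a_0\le C_\kappa\sqrt{E_0}$, so $\delta_0^{3/2}\sqrt{E_0}\le C_\kappa$. The second bound in \eqref{phi} now gives
\[
1\le\delta_1^{3/2}\phi_1+C\delta_0^{3/2}\sqrt{\ep E_0}\le C_\kappa\ep^{1/2}.
\]
This is false for small $\ep$, and \eqref{claim} follows.

Finally, $a_J+\phi_J\le C\|\bu\|_{L^2(D_{0,J})}$. Squaring \eqref{claim} and summing over the $2\ell$ pipes proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm.sharp}}
We may assume that $\kappa$ is small. Fix $\ep$ as in Lemma \ref{lem.slow}. This fixes the John constant $L$, independently of $m$.

We first show that an odd element of $\cS_m(\Omega)$ vanishes. Otherwise, by Theorems \ref{thm.bl} and \ref{thm.liouville}, its rescalings converge to a nonzero homogeneous Stokes polynomial $(P,Q)$ of degree at most $m$, which is again odd. Oddness forces $Q$, $P_3$ and $P_1+\ii P_2$ to contain only angular modes $e^{\ii j\theta}$ with $|j|\ge\ell-1=m+1$. No nonzero polynomial of degree at most $m$ has this property.

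Consider the projection onto odd pairs,
\[
(w,\pi)\mapsto\frac1{2\ell}\sum_{k=0}^{2\ell-1}(-1)^k\big(O^{-k}w(O^k\,\cdot),\ \pi(O^k\,\cdot)\big).
\]
It fixes $\bu$ and annihilates $\cS_m(\Omega)$. It does not increase the $L^2$ norm of a pair on the invariant set $\Omega\cap\{\varrho<r\}\subset B_{r,+}$.

Given $r\in[1,R/2]$, choose $J$ with $s_J\le r<s_{J-1}$. Then
\[
2\le J\le1+h^{-1}\log(2R/r)\le1+m\log(R/r).
\]
For every $\bw\in\cS_m(\Omega)$, Lemma \ref{lem.slow} gives
\[
\|\bu-\bw\|_{L^2(B_{r,+})}\ge\|\bu\|_{L^2(\varrho<s_J)}\ge c\,\ep^{1/2}(r/R)^{\kappa m}\|\nabla u\|_{L^2(\Omega)}>0 .
\]
Passing to normalized norms only improves this inequality, up to an absolute constant. Also $u\not\equiv0$ in $B_{R,+}$: otherwise $p$ would be constant in $B_{R/2,+}$ by Lemma \ref{lem.energy}, and the left-hand side would vanish for some $\bw$.

For $d>3$, add $d-3$ horizontal variables, on which neither $\Omega$ nor $\bu$ depends. The product domain is a bumpy John domain with a constant independent of $m$. The symmetry argument is unchanged. \qed

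\end{document}
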